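\documentclass{scrarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\sing}{s}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dom}{Dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Relaxation times and the two-point motion:\\ a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eberle and L\"orler have shown that the $L^2$-relaxation time of a Markov process agrees, up to universal factors, with the inverse singular value gap of its two-point motion. Their proof passes through Wei's quantitative Gearhart--Pr\"uss theorem. We give a short direct proof, with a slightly better constant. It rests on the observation that the correlations of the two-point motion between functions of the form $f\otimes f$ are squares. Apart from this, it uses a geometric series and the Cauchy--Schwarz inequality. No Fourier transform or cut-off function is needed.

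\medskip
\noindent\textbf{Keywords:} Relaxation time; singular value gap; two-point motion; invariant cone.

\noindent\textbf{MSC Subject Classification:} 60J25, 47D07, 47B65.
\end{abstract}

\section{Introduction}

Consider a Markov process on a Polish space $S$ that leaves a probability measure $\mu$ invariant, and let $(P_t)_{t\ge0}$ be its strongly continuous contraction semigroup on the real Hilbert space $L^2(\mu)$, with generator $\calL$. We write $\|P_t\|$ for the operator norm on the subspace $L_0^2(\mu)$ of centred functions, which we assume to be non-trivial. The speed of convergence to equilibrium is measured by the \emph{relaxation times}
\[
 t_\rel(P,\varepsilon)\ =\ \inf\{t\ge0:\|P_t\|\le\varepsilon\}\,,\qquad t_\rel(P)\ =\ t_\rel(P,1/e)\,.
\]
For a reversible process, $1/t_\rel(P)$ is equal to both the \emph{spectral gap} and the \emph{singular value gap},
\begin{align*}
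 \gap(\calL)\ &=\ \inf\{\operatorname{Re}\lambda:\lambda\in\spec(-\calL|_{L_0^2(\mu)})\}\,,\\
 \sing(\calL)\ &=\ \inf\{\|\calL f\|:f\in\dom(\calL)\cap L_0^2(\mu),\ \|f\|=1\}\,.
\end{align*}
Without reversibility, $\sing(\calL)$ only governs the convergence of time averages, see Chatterjee \cite{Cha} and also \cite{Xu,EL}. A rotation of the circle, for instance, has $\sing(\calL)>0$ although $\|P_t\|=1$ for all $t$.

Eberle and L\"orler \cite{EL} found that this defect disappears when the process is run together with an independent copy. The resulting \emph{two-point motion} has the semigroup $P_t^{(2)}=P_t\otimes P_t$ on $L^2(\mu\otimes\mu)$. If $\calL^{(2)}$ denotes its generator, then their main result \cite[Theorem 12]{EL} states that for all $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:EL}
 \frac{1-e^{-1}}{\sing(\calL^{(2)})}\ \le\ t_\rel(P)\ \le\ \frac{\pi+2}{\sing(\calL^{(2)})}
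 \qquad\text{and}\qquad
 t_\rel(P,\varepsilon)\ \le\ \frac{\pi+2\log(1/\varepsilon)}{\sing(\calL^{(2)})}\,.
\end{equation}

The difficulty lies in the upper bounds. Their proof in \cite{EL}, credited there to an anonymous reader, first uses the complex test functions $f\otimes\overline f$ to bound $\calL-i\lambda$ from below, uniformly in $\lambda\in\mathbb R$. It then applies a theorem of Wei \cite{Wei}, see also Helffer and Sj\"ostrand \cite{HS}. That theorem is proved by applying the vector-valued Plancherel identity to an orbit multiplied by a cut-off function, which is glued together from two sine arcs and an exponential. To our knowledge, no other proof of \eqref{eq:EL} has appeared.
\medskip

The purpose of this note is to show that the passage through the imaginary axis is unnecessary. Frequencies are needed to detect cancellations in time integrals, and for the two-point motion such cancellations can be ruled out from the start, because
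\begin{equation}\label{eq:square}
 \bigl\langle P_t^{(2)}(f\otimes f),\,h\otimes h\bigr\rangle\ =\ \langle P_tf,h\rangle^2\ \ge\ 0\,.
\end{equation}
Time integrals of these correlations can therefore be compared simply by comparing their weights. One elementary lemma turns such comparisons into norm bounds. Applying it twice gives \eqref{eq:EL}, with $\pi$ replaced by $1+\log8<3.08$. Only basic facts on generators and resolvents \cite{EN} are taken for granted.

The argument has several antecedents. The positivity in \eqref{eq:square} is the classical positivity of the Lyapunov equation. The principle that the resolvent at real points controls the decay of a positive semigroup is well known for the pointwise order on $L^p$ spaces, see Weis \cite{Weis}, Vogt \cite{Vogt}, and Rozendaal and Veraar \cite{RV}. The iteration in our lemma is that of Krein \cite{Krein} and Lax \cite{Lax} for spaces with two norms. The combination of commutativity and a positive real part to bound a norm by $2$ is reminiscent of the work of Lorist and Schwenninger \cite{LS} on Crouzeix's conjecture. None of these results is invoked below.

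Section~\ref{sec:results} contains the statements, and Section~\ref{sec:proofs} the proofs.

\section{Positivity and relaxation times}\label{sec:results}

\subsection{An invariant cone for the two-point motion}\label{ssec:cone}

From now on, the two-point semigroup and its generator are restricted to $L_0^2(\mu\otimes\mu)$. Let $\calK$ be the closed convex cone generated by the functions $f\otimes f$ with $f\in L_0^2(\mu)$. By \eqref{eq:square} with $t=0$,
\[
 \langle F,H\rangle\ \ge\ 0\qquad\text{for all }F,H\in\calK\,.
\]
The operators $P_t\otimes P_t$ and their adjoints $P_t^*\otimes P_t^*$ map $\calK$ into itself. Hence so do the resolvents
\[
 G_\alpha\ =\ (\alpha-\calL^{(2)})^{-1}\ =\ \int_0^\infty e^{-\alpha u}P_u^{(2)}\diff u\,,\qquad\alpha>0\,,
\]
and their adjoints. Integrals of operators are understood in the strong sense.

Any $F\in L_0^2(\mu\otimes\mu)$ can be written as $F=\alpha U-\calL^{(2)}U$ with $U=G_\alpha F$, and $\langle U,\calL^{(2)}U\rangle\le0$ by contractivity. Expanding $\|F\|^2$ and $\langle U,F\rangle$ thus gives
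\begin{align}
 \|F\|^2\ &\ge\ \bigl(\alpha^2+\sing(\calL^{(2)})^2\bigr)\|G_\alpha F\|^2\,,\label{eq:gap}\\
 \langle G_\alpha F,F\rangle\ &\ge\ \alpha\max\bigl(\|G_\alpha F\|^2,\|G_\alpha^*F\|^2\bigr)\,,\label{eq:diss}
\end{align}
where the bound for $G_\alpha^*$ is the same computation for the adjoint semigroup.

Our only tool says that, in order to estimate an operator on $\calK$, one may insert a commuting operator into all inner products.

\begin{lemma}\label{lem:comparison}
Let $R$ and $T$ be commuting bounded operators on $L_0^2(\mu\otimes\mu)$ such that $T$ and $T^*$ map $\calK$ into itself, and set $q(F)=\langle RF,F\rangle$. Assume that there are $\alpha,C>0$ such that for all $F,H\in\calK$,
\begin{equation}\label{eq:hyp}
 q(F)\ \ge\ \|G_\alpha F\|^2\qquad\text{and}\qquad\langle RTF,H\rangle\ \le\ C\sqrt{q(F)\,q(H)}\,.
\end{equation}
Then $\|TF\|\le C\|F\|$ for all $F\in\calK$.
\end{lemma}

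\begin{remark}
The mechanism is most visible for a pair of singular vectors $F,H\in\calK$, i.e., $TF=\sigma H$ and $T^*H=\sigma F$ with $\sigma>0$. Commutativity gives $\sigma q(F)=\langle RTF,H\rangle=\sigma q(H)$, so the second condition in \eqref{eq:hyp} reads $\sigma\le C$. The first condition only prevents $q$ from degenerating.
\end{remark}

\subsection{Bounds for relaxation times}\label{ssec:bounds}

\begin{theorem}\label{thm:decay}
For all $t\ge0$,
\[
 \|P_t\|^2\ \le\ 8\exp\bigl(1-t\sing(\calL^{(2)})\bigr)\,.
\]
\end{theorem}

Since $1+\log8<\pi$, the following consequence contains \eqref{eq:EL}. It also contains the bound on the spectral gap in \cite[Theorem 10]{EL}. We use the convention $1/0=\infty$.

\begin{corollary}\label{cor:main}
For all $\varepsilon\in(0,1)$,
\[
 \frac{1-e^{-1}}{\sing(\calL^{(2)})}\ \le\ t_\rel(P)\ \le\ \frac{3+\log8}{\sing(\calL^{(2)})}
 \qquad\text{and}\qquad
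 t_\rel(P,\varepsilon)\ \le\ \frac{1+\log8+2\log(1/\varepsilon)}{\sing(\calL^{(2)})}\,.
\]
Moreover, $\gap(\calL)\ge\frac12\sing(\calL^{(2)})$.
\end{corollary}

\begin{example}[Sharpness of the rate]
Let $\calL f=f''+bf'$ on $\mathbb R/(2\pi\mathbb Z)$, cf.\ \cite[Example 16]{EL}. Then $\|P_t\|^2=e^{-2t}$, and $\calL^{(2)}$ is normal with eigenvalues $-(j^2+k^2)+ib(j+k)$ for $(j,k)\in\mathbb Z^2\setminus\{0\}$. Thus $\sing(\calL^{(2)})=\min(2,\sqrt{1+b^2})$. The case $b^2\ge3$ shows that the exponential rate in Theorem~\ref{thm:decay} cannot be increased.
\end{example}

\section{Proofs for main results}\label{sec:proofs}

\subsection{Proof for Section \ref{ssec:cone}}

\begin{proof}[Proof of Lemma \ref{lem:comparison}]
Let $F\in\calK$. We have $q(TF)=\langle RTF,TF\rangle$ and, by commutativity, $q(T^*F)=\langle RT(T^*F),F\rangle$. Hence \eqref{eq:hyp} gives
\[
 q(TF)\le C^2q(F)\qquad\text{and}\qquad q(T^*F)\le C^2q(F)\,,
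\]
so that $M=T^*T$ satisfies $q(M^nF)\le C^{4n}q(F)$ for all $n$. Suppose that $\|F\|=1$ and $F=G_\alpha^*U$ for some $U$. If $n$ is a power of $2$, then repeated use of the Cauchy--Schwarz inequality yields
\[
 \|TF\|^{2n}\ =\ \langle MF,F\rangle^n\ \le\ \langle M^nF,F\rangle\ =\ \langle G_\alpha M^nF,U\rangle\ \le\ C^{2n}\sqrt{q(F)}\,\|U\|\,.
\]
Taking roots and letting $n\to\infty$ proves the claim for all $F\in\calK$ in the range of $G_\alpha^*$, which is the domain of $(\calL^{(2)})^*$. A general $F\in\calK$ is the limit as $r\downarrow0$ of the averages $\frac1r\int_0^r(P_u^{(2)})^*F\diff u$, and these lie both in $\calK$ and in this domain.
\end{proof}

\subsection{Proofs for Section \ref{ssec:bounds}}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
The claim is trivial if $\sing(\calL^{(2)})=0$. Otherwise we rescale time so that $\sing(\calL^{(2)})=1$. Fix $t\ge0$ and $\delta>0$, and let
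\[
 Q_u=e^{-\delta u}P_u^{(2)}\,,\qquad G=G_\delta=\int_0^\infty Q_u\diff u\,,\qquad J=G_{1+\delta}=\int_0^\infty e^{-u}Q_u\diff u\,.
\]
These operators commute, and $\|G\|,\|J\|<1$ by \eqref{eq:gap}. Below, $F$ and $H$ are arbitrary elements of $\calK$, so that $\langle Q_uF,H\rangle\ge0$ for all $u$.
\medskip

\noindent\emph{Step 1: Decay of $Q_tG$.} We apply the lemma to $R=(I-G)^{-1}=\sum_{n\ge0}G^n$ and $T=e^tQ_tG$. The series shows that $\langle RH,F\rangle\ge0$ and $q(F)\ge\|F\|^2\ge\|JF\|^2$. Moreover, the quadratic form $q$ is non-negative on the whole space, because $q((I-G)U)=\|U\|^2-\langle U,GU\rangle\ge0$ for every $U$.

Since $G^{n+1}=\int_0^\infty\frac{u^n}{n!}Q_u\diff u$, monotone convergence gives
\[
 \langle RTF,H\rangle\ =\ \int_t^\infty e^u\langle Q_uF,H\rangle\diff u\ \le\ \langle F,H\rangle+\int_0^\infty e^u\langle Q_uF,H\rangle\diff u\ =\ \langle RF,H\rangle\,.
\]
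By the Cauchy--Schwarz inequality for $q$,
\[
 \langle RF,H\rangle\ \le\ \langle RF,H\rangle+\langle RH,F\rangle\ \le\ 2\sqrt{q(F)\,q(H)}\,.
\]
Thus Lemma~\ref{lem:comparison} yields
\begin{equation}\label{eq:tail}
 \|Q_tGF\|\ \le\ 2e^{-t}\|F\|\qquad\text{for all }F\in\calK\,.
\end{equation}

\noindent\emph{Step 2: Removing $G$.} Now we apply the lemma to $R=J$ and $T=Q_{t+1}$. By \eqref{eq:diss}, $\|JF\|^2\le q(F)$ and $\|J^*H\|^2\le q(H)$. The function
\[
 k(r)\ =\ \langle Q_rGF,H\rangle\ =\ \int_r^\infty\langle Q_uF,H\rangle\diff u
\]
is non-negative and non-increasing. Since $\int_0^1ue^{-u}\diff u=1-2/e>1/4$ and $J^2=\int_0^\infty ue^{-u}Q_u\diff u$, we obtain
\[
 \langle JQ_{t+1}F,H\rangle\ \le\ k(t+1)\ \le\ 4\int_0^\infty ue^{-u}k(t+u)\diff u\ =\ 4\langle Q_tGJF,J^*H\rangle\,.
\]
By \eqref{eq:tail} for $JF\in\calK$, the right-hand side is at most $8e^{-t}\sqrt{q(F)\,q(H)}$. Thus Lemma~\ref{lem:comparison} yields $\|Q_{t+1}F\|\le8e^{-t}\|F\|$ for all $F\in\calK$.
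\medskip

Choosing $F=f\otimes f$ with $f\in L_0^2(\mu)$ and letting $\delta\downarrow0$, we arrive at $\|P_{t+1}f\|^2\le8e^{-t}\|f\|^2$. This is the claim for times at least $1$. For smaller times it holds by contractivity.
\end{proof}

The remaining deductions are routine, and the lower bound is obtained as in \cite{EL}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $s=\sing(\calL^{(2)})$. The upper bounds follow from Theorem~\ref{thm:decay} by solving $8e^{1-ts}=\varepsilon^2$ for $t$. The theorem also shows that for $\operatorname{Re}\lambda<s/2$, the integral $\int_0^\infty e^{\lambda t}P_t\diff t$ converges absolutely on centred functions. It is then a bounded inverse of $-\calL-\lambda$, whence $\gap(\calL)\ge s/2$.

For the lower bound, note that $L_0^2(\mu\otimes\mu)$ is the orthogonal sum of the invariant subspaces $L_0^2(\mu)\otimes L^2(\mu)$ and $1\otimes L_0^2(\mu)$. On each of them, $P_t^{(2)}$ has norm at most $\|P_t\|$. Every centred $F\in\dom(\calL^{(2)})$ with $\|F\|=1$ therefore satisfies
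\[
 1\ =\ \Bigl\|P_t^{(2)}F-\int_0^tP_u^{(2)}\calL^{(2)}F\diff u\Bigr\|\ \le\ \|P_t\|+t\,\|\calL^{(2)}F\|\,.
\]
Taking the infimum over $F$, we see that $\|P_t\|\le e^{-1}$ forces $ts\ge1-e^{-1}$.
\end{proof}

\end{document}
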